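\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The Chern class and Morse theory]{Duistermaat's Chern class and Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the Chern class, the second of Duistermaat's obstructions to global action-angle coordinates, occurs in classical mechanics: a free rigid body with three rotors has trivial monodromy and a non-trivial Chern class. We also determine when global action coordinates, separating the invariant tori, can fail to admit conjugate angles. On $\R^{2n}$ this happens if and only if $n\ge 4$. The examples are computed by Morse theory, and the case $n=3$ is excluded by a non-fillability theorem from contact topology. Unlike monodromy, the Chern class is not determined by the joint quantum spectrum.
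\end{abstract}

\section{Introduction}

The regular part of an integrable Hamiltonian system with compact level sets is fibered by Lagrangian tori. By the Arnol'd-Liouville theorem \cite{Arnold}, each torus has a neighbourhood with \textit{action-angle coordinates}, in which the symplectic form reads
$$
\omega=dI_1\wedge d\varphi_1+\dots+dI_n\wedge d\varphi_n
$$
and the integrals depend only on the actions $I_i$. Perturbation theory and semiclassical quantization both start from these coordinates, so one wants to know when they exist globally.

This question was studied by Nekhoroshev \cite{Nekhoroshev} and Duistermaat \cite{Duistermaat1980}. On a cotangent bundle there are exactly two obstructions. The first one, \textit{monodromy}, prevents the actions from being single-valued. The second one, the \textit{Chern class}, prevents a continuous choice of the origin of the angles on all the tori.

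The two obstructions have had very different histories. Monodromy was found at once in the spherical pendulum \cite{Duistermaat1980}, and later in tops, atoms and molecules; see the survey \cite{MBE2021}. It is created by a standard local mechanism, the Hamiltonian Hopf bifurcation \cite{Duistermaat1998}, and it is visible in quantum spectra \cite{CD,VuNgoc}. The Chern class has been studied through classification results and through bundles constructed for the purpose \cite{DD,Bates,Zung,LTB,Sepe}. The closest mechanical result is due to Fass\`o \cite{Fasso}; it concerns the Euler-Poinsot top and its fibration by isotropic, not Lagrangian, tori. As far as we know, no mechanical system has been shown to have a Liouville fibration with a non-trivial Chern class, and no theorem restricts where this class can appear.

For monodromy, Martynchuk, Broer and Efstathiou \cite{MBE2020}, following ideas of Cushman and Takens, gave a method of computation based on Morse theory. It applies to systems with two degrees of freedom and a circle action. The present paper develops a Morse theory approach to the Chern class, in any number of degrees of freedom, and uses it to decide whether monodromy is the only obstruction in mechanics.

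It is not. The gyrostat of Zhukovsky and Volterra, with three rotors, has trivial monodromy and a non-trivial Chern class for all values of the moments of inertia (Theorem~\ref{thm/gyrostat}). The class also appears around every generic $1:1$ resonance in a three-parameter family of elliptic tori (Theorem~\ref{thm/resonance}), and it cannot be recovered from the joint spectrum (Theorem~\ref{thm/spectrum}). Moreover, there is a sharp threshold (Theorem~\ref{thm/threshold}):
\begin{quote}
\itshape On a cotangent bundle with $n\le3$ degrees of freedom, global action coordinates can be completed to global action-angle coordinates. For every $n\ge4$ this fails for a system on $\R^{2n}$ with polynomial integrals of degree at most four.
\end{quote}
Here the actions are required to be coordinates in the strict sense, that is, to separate the tori, and the base has finitely generated first homology. Nothing is assumed about the singularities.

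We note that the geometry behind our examples is that of Berry's monopole \cite{Berry,Simon} and of the Hannay angles \cite{Hannay,Montgomery}. In those works the bundle lives over a space of external parameters. Here the parameters are actions of the system itself, and this turns Berry's invariant into Duistermaat's. The case $n=3$ rests on a theorem of Bowden, Gironella and Moreno \cite{BGM} on symplectic fillings. Our contribution there is to construct a filling from the phase space of the system.

Section~\ref{sec/index} contains an index theorem for the Chern class. In Section~\ref{sec/Morse} we apply it to the gyrostat and to coupled oscillators, and we discuss the $1:1$ resonance. Section~\ref{sec/three} treats three degrees of freedom, and Section~\ref{sec/discussion} says what remains open. Definitions and the required contact topology are collected in the Appendix.

\section{An index theorem for the Chern class}\label{sec/index}

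We consider an integrable system
$$F=(J,H)\colon M^{2n}\to\R^{n-1}\times\R,$$
where $J$ is the momentum map of an action of the torus $\T^{n-1}$. Let $\Delta\subset\R^{n-1}$ be an open convex set such that
\begin{enumerate}
\item[(a)] $J$ is proper over $\Delta$ and the action is free on $J^{-1}(\Delta)$;
\item[(b)] the reduced spaces $J^{-1}(j)/\T^{n-1}$, $j\in\Delta$, are $2$-spheres.
\end{enumerate}
Since $\Delta$ is contractible, we can identify $J^{-1}(\Delta)/\T^{n-1}$ with $\Delta\times S^2$ and $J^{-1}(\Delta)$ with $\Delta\times P$, where $P\to S^2$ is a principal $\T^{n-1}$-bundle. We orient $S^2$ and write $e\in H_1(\T^{n-1})$ for the Chern number of $P$; see Definition~\ref{def/number}. The Hamiltonian descends to a family of functions $H_j\colon S^2\to\R$.

Let $B_\Delta$ be the space of regular fibers in $J^{-1}(\Delta)$. A point $b\in B_\Delta$ is a pair $(j,\gamma_b)$, where $\gamma_b$ is a regular level circle of $H_j$. The corresponding torus is $\cT_b=P|_{\gamma_b}$. The circle $\gamma_b$ divides the sphere into two disks. We denote by $D_-(b)$ the disk into which $H_j$ decreases and by $D_+(b)$ the other one, and we orient $\gamma_b$ as the boundary of $D_-(b)$.

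\begin{definition}
The \textit{vanishing cycle} $v_\pm(b)\in H_1(\cT_b)$ is the unique class that projects to $[\gamma_b]$ and is homologous to zero in $P|_{D_\pm(b)}$.
\end{definition}

\begin{lemma}\label{lem/cycles}
The monodromy over $B_\Delta$ is trivial, and $v_+-v_-=e$.
\end{lemma}

\begin{proof}
We have $H_1(\cT_b)=\Z v_-(b)\oplus H_1(\T^{n-1})$, and this splitting is continuous in $b$. This proves the first claim. The cycle $v_+$ is represented by the boundary of a section of $P$ over $D_+$. By Definition~\ref{def/number}, its image in $H_1(P|_{D_-})=H_1(\cT_b)/\Z v_-$ equals $e$. Since $v_+-v_-$ lies in $H_1(\T^{n-1})$, the second claim follows.
\end{proof}

\begin{definition}
A \textit{center map} is a continuous map $u\colon B_\Delta\to S^2$ such that $u(b)$ lies in the interior of $D_-(b)$ for all $b$.
\end{definition}

The open disks form a locally trivial bundle with contractible fibers. Hence a center map exists and is unique up to homotopy. Over any family of tori for which $H_j$ has only one critical point in $D_-(b)$, a non-degenerate minimum, we may take $u(b)$ to be this minimum.

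\begin{theorem}\textup{(Index theorem)}\label{thm/index}
The Chern class of the Liouville fibration over $B_\Delta$ is
\begin{equation}\label{eq/index}
c=u^*\varsigma\otimes(v_-+v_+),
\end{equation}
where $\varsigma$ is the positive generator of $H^2(S^2,\Z)$. In particular, for a closed oriented surface $\Sigma\subset B_\Delta$,
$$c[\Sigma]=\deg(u|_\Sigma)\,(v_-+v_+),$$
and this is non-zero whenever the degree is non-zero.
\end{theorem}

\begin{proof}
The idea is to compare the Liouville fibration with a fixed torus bundle over the sphere. Let $US^2$ be the unit tangent bundle and put
$$E=US^2\times_{S^2}P.$$
This is a principal $S^1\times\T^{n-1}$-bundle over $S^2$ with Chern number $(2,e)$.

Fix a connection on $P$, and choose a continuous map $u'$ with $u'(b)$ in the interior of $D_+(b)$. There is a unique biholomorphic map
$$m_b\colon S^2\setminus\{u'(b)\}\to T_{u(b)}S^2$$
that sends $u(b)$ to $0$ and whose differential at $u(b)$ is the identity. For a point $p\in\cT_b$ lying over $x\in\gamma_b$, we set
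$$
\Psi_b(p)=\Big(\frac{m_b(x)}{|m_b(x)|},\ \hat p\Big)\in E_{u(b)}.
$$
Here $\hat p\in P_{u(b)}$ is the parallel transport of $p$ along the arc that $m_b$ maps to the segment from $m_b(x)$ to $0$. The maps $\Psi_b$ depend continuously on $b$, so they define a fiberwise map from the Liouville fibration to $u^*E$.

Let us compute $\Psi_b$ in homology. It is $\T^{n-1}$-equivariant, and so it is the identity on $H_1(\T^{n-1})$. The curve $\gamma_b$ winds once around $u(b)$ in the positive direction. The map $p\mapsto\hat p$ is defined on all of $P|_{D_-(b)}$, where $v_-$ is homologous to zero. Thus $v_-$ is sent to $(1,0)$.

It follows that $\Psi_b$ is a homotopy equivalence. The Chern class is therefore the pull-back of that of $E$, namely $u^*\varsigma\otimes(2v_-+e)$. By Lemma~\ref{lem/cycles}, $2v_-+e=v_-+v_+$. This element is non-zero because it projects to $2[\gamma_b]$.
\end{proof}

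\begin{remark}\textit{(Takens's index theorem)}
For $n=2$, the cycles $v_\pm$ are meridians of the two solid tori that make up a level set. Their \textit{difference} $e$ is the Chern number of this level, whose jumps at critical values give the monodromy \cite{MBE2020}; see \cite{EM} for $n>2$. Theorem~\ref{thm/index} says that the \textit{sum} of the same two cycles gives Duistermaat's second obstruction.
\end{remark}

\begin{corollary}\label{cor/Morse}
If $H_j$ is a Morse function for every $j\in\Delta$, then the Chern class over $B_\Delta$ vanishes.
\end{corollary}

\begin{proof}
The critical points form a finite covering of $\Delta$, so they are given by continuous maps $x_1,\dots,x_r\colon\Delta\to S^2$. Each disk $D_-(b)$ contains a critical point, namely a minimum. The set of indices $i$ with $x_i(j)\in D_-(b)$ is locally constant in $b$, since $\gamma_b$ contains no critical points. Hence on each component of $B_\Delta$ we can take $u(b)=x_i(j)$ for a fixed $i$. This map factors through the contractible set $\Delta$.
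\end{proof}

\section{Morse theory approach to the Chern class}\label{sec/Morse}

We now use the index theorem to find systems with a non-trivial Chern class. We begin with a classical problem of rigid body dynamics. Then we give polynomial examples on $\R^{2n}$ and quantize them. The last subsection describes a local mechanism that produces the Chern class.

\subsection{The gyrostat}\label{subsec/gyrostat}

Consider a free rigid body carrying three axially symmetric rotors, which spin freely about its principal axes. This is the gyrostat of Zhukovsky and Volterra \cite{Volterra,BF}; it also models a spacecraft with three reaction wheels. The configuration space is $Q=\mathrm{SO}(3)\times\T^3$, with the attitude $R$ and the rotor angles $\psi_i$ as coordinates. The Lagrangian is the kinetic energy
$$
\frac12\sum_{i=1}^3\big(A_i\Omega_i^2+C_i(\Omega_i+\dot\psi_i)^2\big),
$$
where $\Omega$ is the angular velocity in the body and $A_i,C_i>0$ are constants.

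The momentum conjugate to $\psi_i$ is $k_i=C_i(\Omega_i+\dot\psi_i)$. The total angular momentum in the body has the components $L_i=A_i\Omega_i+k_i$, and in space it is $\ell=RL$. The Hamiltonian on $T^*Q$ is
$$
H=\sum_{i=1}^3\Big(\frac{(L_i-k_i)^2}{2A_i}+\frac{k_i^2}{2C_i}\Big).
$$
The system is integrable, with the proper integral map
$$F=(k_1,k_2,k_3,|L|^2,\ell_3,H).$$

\begin{theorem}\textup{(Gyrostat)}\label{thm/gyrostat}
For all $A_i,C_i>0$, the monodromy of this system is trivial and its Chern class is non-trivial. More precisely, there is a $2$-sphere $\Sigma$ of regular values of $F$ with $c[\Sigma]=v_-+v_+\ne0$.
\end{theorem}

\begin{proof}
All regular points of $F$ satisfy $|\ell_3|<|L|$. On this set the map $J=(k,|L|,\ell_3)$ generates an action of $\T^5$. It turns the three rotors, and it rotates the body about $\ell$ and about the vertical axis. These two axes are distinct, so the action is free. The image of this set under $J$ is the convex set
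$$\Delta=\{(k,r,\mu)\mid |\mu|<r\}.$$
For fixed $j=(k,r,\mu)\in\Delta$ and fixed $L$ with $|L|=r$, the admissible configurations form a single orbit. Hence $x=L/|L|$ identifies the reduced space with $S^2$, and conditions (a) and (b) hold. By Lemma~\ref{lem/cycles}, the monodromy is trivial on the whole regular part.

Take $r=1$, $\mu=0$ and $k_i=\rho A_iy_i$, where $y\in S^2$ and $\rho>0$. Up to a constant, the reduced Hamiltonian is
$$
H_j(x)=\rho\Big(-\langle x,y\rangle+\frac1{2\rho}\sum_{i=1}^3\frac{x_i^2}{A_i}\Big).
$$
For large $\rho$, the function in brackets is $C^2$-close to the height function $-\langle x,y\rangle$, uniformly in $y$. So it has exactly two critical points, both non-degenerate, and its minimum $x(y)$ is close to $y$. The level halfway between the two critical values is a single regular circle. As $y$ varies, these levels form a sphere $\Sigma$ of regular values, which we orient by $y$.

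On $\Sigma$ we may take $u=x(y)$. This map is close to the identity and thus has degree one. The result follows from Theorem~\ref{thm/index}.
\end{proof}

\begin{remark}\textit{(Reduced gyrostat)}
Reduction by the spatial rotations leaves a system with four degrees of freedom on $S^2\times T^*\T^3$, with the integrals $(k,H)$. The same proof applies, now with $e=0$, and gives $c[\Sigma]=2v_-$. So the effect is not caused by the choice of a vertical axis. It disappears only in the customary further reduction, which discards the rotor angles and treats $k$ as a fixed parameter.
\end{remark}

\subsection{Coupled oscillators}\label{subsec/oscillators}

Let $n\ge4$, and use the coordinates $z_i=(q_i+\mathrm i p_i)/\sqrt2$ on $\R^{2n}$. Put $z=(z_1,z_2)$ and
$$
N=|z_1|^2+|z_2|^2,\qquad I_i=|z_i|^2\ \ (i\ge3),\qquad S_l=\langle\sigma_lz,z\rangle\ \ (l=1,2,3),
$$
where $\sigma_l$ are the Pauli matrices. We have $|S|=N$, and each $S_l$ commutes with $J=(N,I_3,\dots,I_n)$. Hence any non-zero polynomial map $g\colon\R^{n-1}\to\R^3$ defines a proper integrable system
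\begin{equation}\label{eq/oscillators}
F_g=(J,H_g),\qquad H_g=g(J)\cdot S.
\end{equation}

\begin{theorem}\textup{(Polynomial systems)}\label{thm/oscillators}
The system $F_g$ has global action coordinates on its whole regular part, and its Chern class is given by Eq.~\eqref{eq/index} with $u=-g/|g|$. In particular:
\begin{enumerate}
\item[(i)] For $g=(N-1,I_3-1,I_4-1)$, the integrals have degree at most four and the Chern class is non-trivial.
\item[(ii)] Let $X$ be a finite polyhedron of dimension at most three and let $\xi\in H^2(X,\Z)$. For suitable $n$ and $g$, there is an embedding of $X$ into the set of regular values on which the Chern class is $\xi\otimes v$, with $v$ a primitive cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
All regular points lie over $\Delta=(0,\infty)^{n-1}$. Conditions (a) and (b) hold there, with the coordinate $x=S/N$ on the reduced sphere. The reduced Hamiltonian $N\,g(j)\cdot x$ is a height function. So the regular values in the image are the pairs $(j,h)$ with $j\in\Delta$ and $|h|<N|g(j)|$, the fibers over them are connected, and the minimum is at $u=-g/|g|$.

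On the regular part we write $z=w_++w_-$, where $w_\pm$ lies in the eigenline of $g\cdot\sigma$ with the eigenvalue $\pm|g|$. Then
$$|w_\pm|^2=\tfrac12\big(N\pm H_g/|g|\big).$$
Each regular fiber is a product of circles in these two lines and in the planes $z_3,\dots,z_n$. The actions along these circles are
$$|w_+|^2,\ |w_-|^2,\ I_3,\ \dots,\ I_n.$$
They determine $J$ and then $H_g$, so they are global action coordinates.

Let $e_\pm$ be the cycle that rotates $w_\pm$. We have $w_+=0$ at the minimum and $w_-=0$ at the maximum, while $e_++e_-$ is an orbit of $N$. Therefore $(v_-,v_+)=\pm(e_+,-e_-)$, and the cycle $v=v_-+v_+=\pm(e_+-e_-)$ is primitive.

In case (i), the map $u$ has degree $\pm1$ on a small sphere around $(N,I_3,I_4)=(1,1,1)$, taken at $h=0$ and at fixed positive $I_5,\dots,I_n$.

In case (ii), we have $\xi=f^*\varsigma$ for some map $f\colon X\to S^2$, because the $3$-skeleton of $\mathbb{CP}^\infty$ is $S^2$. Embed $X$ in $\Delta$, taking $n$ large. By the Weierstrass theorem, there is a polynomial map $g$ with $|g+f|<1$ on $X$. Then $X\times\{0\}$ consists of regular values, and $u$ is homotopic to $f$ on it.
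\end{proof}

These systems are easy to quantize. Let $a_i=(q_i+\hbar\,\partial/\partial q_i)/\sqrt2$ and
$$
\hat N=a_1^*a_1+a_2^*a_2+\hbar,\qquad \hat I_i=a_i^*a_i+\frac\hbar2,\qquad \hat S_l=\sum_{r,s=1}^2(\sigma_l)_{rs}\,a_r^*a_s .
$$
The operators $\hat J=(\hat N,\hat I_3,\dots,\hat I_n)$ and $\hat H_g=g(\hat J)\cdot\hat S$ commute. They are essentially self-adjoint on the span of the Hermite functions, and their principal symbols are the components of $F_g$.

\begin{theorem}\textup{(Joint spectrum)}\label{thm/spectrum}
There are two systems of the form \eqref{eq/oscillators} on $\R^8$ whose quantizations have the same joint spectrum, with multiplicities, for every $\hbar>0$, and such that the Chern class is trivial for one and non-trivial for the other.
\end{theorem}

\begin{proof}
Each joint eigenspace of $\hat J$ is an irreducible representation of $\mathrm{SU}(2)$. If its dimension is $m+1$ and the eigenvalue of $\hat J$ is $j$, then $\hat H_g$ has on it the eigenvalues
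$$\hbar\,|g(j)|\,(m-2l),\qquad l=0,\dots,m.$$
Thus the joint spectrum depends only on $|g|$. Put $\zeta=(N-1)+\mathrm i(I_3-1)$ and
$$
g=(\operatorname{Re}\zeta^2,\ \operatorname{Im}\zeta^2,\ I_4-1),\qquad g'=(|\zeta|^2,\ 0,\ I_4-1).
$$
Then $|g|=|g'|$. The map $g/|g|$ has degree $\pm2$ around the point $(1,1,1)$. The map $g'/|g'|$ is not surjective, so it is homotopic to a constant. It remains to apply Theorem~\ref{thm/oscillators}.
\end{proof}

\subsection{The $1:1$ resonance}\label{subsec/resonance}

Monodromy is born when two normal frequencies of opposite signs collide \cite{Duistermaat1998}. We shall see that the Chern class is born when the signs agree.

Consider a system $F=(I_1,I_2,I_3,H,K)$ defined near $\T^3\times D\times\{0\}$ in $T^*\T^3\times\R^4$, where $D$ is a closed ball in the space of the actions $I$. The functions $H$ and $K$ depend on $I$ and on $z\in\R^4$. We assume that $z=0$ is a critical point of both for every $I$, and that the Hessian of $H$ in $z$ is positive definite there.

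Let $A_I$ be the linearization at $z=0$ of the vector field of $H(I,\cdot)$. The operator $\nu_I=(-A_I^2)^{1/2}$ is smooth in $I$, and its eigenvalues are the two normal frequencies. The complex structure $A_I\nu_I^{-1}$ and the symplectic form make $\R^4$ a Hermitian plane, on which $\nu_I$ is self-adjoint. In a unitary trivialization over $D$ we can write
$$\nu_I=a(I)+g(I)\cdot\sigma,\qquad a(I)\in\R,\quad g(I)\in\R^3.$$
The frequencies are $a\pm|g|$, so the $1:1$ resonances are the zeros of $g$. Generically these are isolated and have index $\pm1$.

\begin{theorem}\textup{(Chern class around a resonance)}\label{thm/resonance}
Assume that for all $I\in\partial D$ we have $g(I)\neq0$ and $z=0$ is a non-degenerate singular point of $(H,K)(I,\cdot)$. Then arbitrarily close to $z=0$ there is a family $\Sigma$ of Liouville tori, parametrized by $\partial D$, with
$$c[\Sigma]=\pm\,d\,(e_+-e_-).$$
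Here $e_\pm$ are the cycles of the two normal modes, and $d$ is the degree of $g/|g|$ on $\partial D$, that is, the number of resonances in $D$ counted with their indices.
\end{theorem}

\begin{proof}
Over $\partial D$ the eigenlines of $\nu_I$ form line bundles $L_+$ and $L_-$. The first is the pull-back of the tautological bundle on $\mathbb{CP}^1=S^2$ by $g/|g|$, and $L_+\oplus L_-$ is trivial. So their Chern numbers are $\pm d$ and $\mp d$.

Since the Hessian of $H$ is definite, the singular point is of elliptic-elliptic type. By Eliasson's theorem with parameters \cite{Eliasson,MZ}, the fibers of $(H,K)(I,\cdot)$ near $z=0$ are the orbits of a Hamiltonian $\T^2$-action $\rho_I$ that depends smoothly on $I$. This action is uniquely fixed by asking that its linearization $\rho_I^0$ rotate $L_+$ by the first factor and $L_-$ by the second. Hence it is defined over all of $\partial D$. The averaged maps
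$$\Phi_I=\int_{\T^2}\rho^0_I(t)^{-1}\circ\rho_I(t)\,dt,$$
with $dt$ the Haar probability measure, are tangent to the identity at $0$ and conjugate $\rho_I$ to $\rho^0_I$.

For small $\varepsilon>0$, the sets $\T^3\times\{I\}\times\Phi_I^{-1}\{|w_+|=|w_-|=\varepsilon\}$, with $w_\pm\in L_\pm$, are therefore Liouville tori. Their bundle over $\partial D$ is the fiber product of a trivial $\T^3$-bundle and the circle bundles of $L_+$ and $L_-$. This gives the formula.
\end{proof}

\begin{remark}\textit{(Stability)}
The degree $d$ does not change under small perturbations within this class of systems. So the Chern class around a generic $1:1$ resonance cannot be perturbed away.
\end{remark}

\section{Three degrees of freedom}\label{sec/three}

All the systems above have at least four degrees of freedom. For $n\le2$ the Chern class vanishes, since the base is then a non-compact manifold of dimension at most two. For $n=3$ there is no such reason. Indeed, any principal $\T^3$-bundle over $\R^3\setminus\{0\}$, with a connection $\theta$, carries the exact symplectic form $d\langle I,\theta\rangle$, for which the projection $I$ gives global action coordinates; cf.\ \cite{Bates,DD}. We shall prove that, if the bundle is non-trivial, no shell around the origin can be a part of a mechanical phase space.

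\begin{theorem}\textup{(Vanishing of the Chern class)}\label{thm/three}
Let $(M,\omega=d\lambda)$ be an exact symplectic $6$-manifold with $H_5(M,\Z/2)=0$, for instance $\R^6$ or a cotangent bundle. Let $U\subset M$ and $B\subset\R^3$ be open sets, and let $I\colon U\to B$ be a principal $\T^3$-bundle whose action has the momentum map $I$. Then $c[\Sigma]=0$ for every closed connected oriented surface $\Sigma$ embedded in $B$.
\end{theorem}

\begin{proof}
The tori over $\Sigma$ form a hypersurface, which bounds a compact domain in $M$. We shall complete this domain to a symplectic filling that cannot exist unless $c[\Sigma]=0$.

Suppose that $c[\Sigma]\neq0$. After a change of the actions by an element of $\mathrm{GL}(3,\Z)$, we may assume that $c[\Sigma]=(m,0,0)$ with $m\ne0$. Let $D\subset\R^3$ be the compact domain bounded by $\Sigma$. Choose a point $o$ in the interior of $D$ and a tubular neighbourhood $C\subset B\setminus\{o\}$ of $\Sigma$.

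The surface $\Sigma$ generates $H_2(\R^3\setminus\{o\})$. So there is a principal $\T^3$-bundle $I\colon Z\to\R^3\setminus\{o\}$ with Chern number $c[\Sigma]$ on $\Sigma$. Principal torus bundles over $C$ are classified by this number, and we fix an isomorphism $Z|_C=U|_C$. We also fix a connection $\theta=(\theta_1,\theta_2,\theta_3)$ on $Z$.

Let $\bar\lambda$ be the average of $\lambda$ over the torus action on $U|_C$. It is an invariant primitive of $\omega$. For the generators $X_i$ of the action, Cartan's formula gives $d(\bar\lambda(X_i))=-\iota_{X_i}\omega=dI_i$. Hence
\begin{equation}\label{eq/primitive}
\bar\lambda=\langle I-a,\theta\rangle+I^*\eta
\end{equation}
for some constant $a\in\R^3$ and some $1$-form $\eta$ on $C$.

The set $Y=I^{-1}(\Sigma)$ is a closed connected hypersurface in $M$. Since $H_5(M,\Z/2)=0$, it bounds a compact domain $W\subset M$. We claim that near $Y$ this domain coincides with the inner side $I^{-1}(D\cap C)$.

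To see this, orient $Y$ as the boundary of the inner side. The torus action preserves $Y$ and $\omega$, so averaging does not change the integral of $\lambda\wedge\omega^2$ over $Y$. A $5$-form on $Y$ vanishes unless it contains all three $\theta_i$. By Eq.~\eqref{eq/primitive}, the terms with $\eta$, $d\eta$ or $d\theta$ therefore drop out, and
$$
\int_Y\lambda\wedge\omega^2=\int_Y\langle I-a,\theta\rangle\wedge\Big(\sum_idI_i\wedge\theta_i\Big)^2=6\,(2\pi)^3\operatorname{vol}(D)>0 .
$$
The second equality follows by integrating over the fibers and applying the divergence theorem in $D$. If $W$ were on the outer side, Stokes's theorem would give $\int_W\omega^3<0$. This proves the claim.

Next, let $\chi$ be a function with compact support in $C$ that equals $1$ near $\Sigma$, and consider the form
$$\lambda'=\langle I-a,\theta\rangle+I^*(\chi\eta)$$
on $Z$. Its differential is the sum of $\sum dI_i\wedge\theta_i$ and a form pulled back from the base, so it is symplectic. By Eq.~\eqref{eq/primitive}, it coincides with $\omega$ near $Y$.

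Take $r$ so large that the open ball $\{|I-a|<r\}$ contains $D$ and the support of $\chi$. Let $G$ be the closed region between $\Sigma$ and the sphere $\{|I-a|=r\}$. By the claim, the union
$$\widehat W=W\cup_Y Z|_G$$
is a compact symplectic manifold. Its boundary is the restriction of $Z$ to the sphere.

Near this boundary the symplectic form has the primitive $\langle I-a,\theta\rangle$. The corresponding Liouville vector field $V$ satisfies
$$dI_i(V)=d\lambda'(V,X_i)=\lambda'(X_i)=I_i-a_i,$$
so it points outwards. Thus $\widehat W$ is a strong filling of a principal $\T^3$-bundle over $S^2$ with Chern number $(\pm m,0,0)$ and with the contact form $\langle x,\theta\rangle$, where $x=(I-a)/r$. This contradicts Lemma~\ref{lem/nonfillable}.
\end{proof}

We note that the integrals need not be defined inside $W$. In particular, the singular fibers may be arbitrarily degenerate. Combining the results obtained so far, we get the following.

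\begin{theorem}\textup{(Global actions and global angles)}\label{thm/threshold}
\begin{enumerate}
\item[(i)] Consider an integrable system on $T^*Q$, where $n=\dim Q\le3$. Let $B$ be an open set of compact regular fibers with $H_1(B,\Z)$ finitely generated. If there are global action coordinates over $B$, then there are global action-angle coordinates over $B$.
\item[(ii)] For every $n\ge4$, this is false for a proper integrable system on $\R^{2n}$ whose integrals are polynomials of degree at most four, with $B$ the set of all regular fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), it suffices to show that $c=0$; see Appendix~\ref{app/Chern}. This is automatic for $n\le2$. For $n=3$, the actions identify $B$ with an open subset of $\R^3$. By Alexander duality, $H_1(B,\Z)$ is isomorphic to the first \v Cech cohomology group of $S^3\setminus B$, which is torsion-free. Being finitely generated, it is free, and so
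$$H^2(B,\Z^3)=\operatorname{Hom}(H_2(B,\Z),\Z^3).$$
The group $H_2(B,\Z)$ is generated by embedded closed connected oriented surfaces. Theorem~\ref{thm/three} now gives $c=0$.

Part (ii) is Theorem~\ref{thm/oscillators}(i); there $B$ is homotopy equivalent to $S^2$.
\end{proof}

\begin{remark}\textit{(Why four is enough)}
For $n=4$, the tori over a surface form a submanifold of codimension two, which does not cut the phase space. In Theorem~\ref{thm/oscillators}(i), the sphere of regular values surrounds a singular fiber $S^3\times\T^2$ of dimension five.
\end{remark}

In the setting of Section~\ref{sec/index}, the same threshold holds for an elementary reason. In this case the actions need not separate the tori, and the symplectic form need not be exact.

\begin{theorem}\textup{(Systems with a torus action)}\label{thm/Hantzsche}
Assume that $n=3$ and that conditions \textup{(a)} and \textup{(b)} hold. Then $c[\Sigma]=0$ for every closed connected oriented surface $\Sigma$ embedded in $B_\Delta$.
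\end{theorem}

\begin{proof}
Put $d=\deg(u|_\Sigma)$. The circles $\{j\}\times\gamma_b$, $b\in\Sigma$, form a closed $3$-manifold embedded in $\Delta\times S^2$, and hence in $S^4$. By the proof of Theorem~\ref{thm/index}, this manifold is a circle bundle over $\Sigma$ with Euler number $2d$. If $d\ne0$, the torsion of its first homology group is cyclic of order $2|d|$. By Hantzsche's theorem \cite{Hantzsche}, the torsion of the first homology group of a closed $3$-manifold embedded in $S^4$ has the form $\Gamma\oplus\Gamma$. Hence $d=0$.
\end{proof}

\section{Discussion}\label{sec/discussion}

We have seen that both of Duistermaat's obstructions belong to classical mechanics. For systems with a torus action, they come from the same pair of vanishing cycles: monodromy from their difference and the Chern class from their sum. Corollary~\ref{cor/Morse} and Theorems~\ref{thm/spectrum} and~\ref{thm/threshold} suggest why the second obstruction is harder to notice. In the setting of Section~\ref{sec/index} it requires a degenerate critical point of the reduced Hamiltonian, it can be invisible in the spectrum, and it does not occur in systems with global action coordinates and at most three degrees of freedom.

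One case is not settled here. On $\R^6$, the actions may be single-valued without separating the tori, or the monodromy may be non-trivial. We do not know whether the Chern class can then be non-zero. The proof of Theorem~\ref{thm/three} uses that $\Sigma$ is embedded in the space of actions, and it does not extend as it stands to immersed surfaces.

\appendix

\section{The Chern class and global coordinates}\label{app/Chern}

We use the convention $\iota_{X_f}\omega=-df$, and all angles have period $2\pi$. A \textit{regular fiber} of an integrable system $F\colon M\to\R^n$ is a compact connected component of a level set that contains no critical points. The regular fibers are tori $\cT_b$, and they form a bundle $\pi$ over an $n$-manifold that $F$ immerses into $\R^n$. Let $B$ be an open subset of this manifold.

The lattices $\Lambda_b=H_1(\cT_b,\Z)$ form a local system $\Lambda$ over $B$, whose holonomy is the \textit{monodromy}. Since the fibers are aspherical, there is a single obstruction to a section of $\pi$. It is the \textit{Chern class}
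$$c\in H^2(B,\Lambda).$$
Being a primary obstruction, it is natural under pull-backs and under fiberwise maps that are homotopy equivalences on the fibers.

\begin{definition}\label{def/number}
Let $\pi$ be a torus bundle with trivial monodromy over a closed connected oriented surface $\Sigma$. Choose a disk $D\subset\Sigma$ and a section $s$ over the closure of its complement. The \textit{Chern number} $c[\Sigma]\in\Lambda$ is the class of the loop $s(\partial D)$ in $H_1(\pi^{-1}(D))=\Lambda$, where $\partial D$ is oriented as the boundary of $D$.
\end{definition}

With this convention, the unit tangent bundle of $S^2$ has Chern number $2$.

\begin{definition}
\textit{Global action coordinates} over $B$ are the components of an embedding $I\colon B\to\R^n$ such that $I\circ\pi$ generates a free $\T^n$-action on $\pi^{-1}(B)$. They extend to \textit{global action-angle coordinates} if there is a diffeomorphism $(I,\varphi)\colon\pi^{-1}(B)\to I(B)\times\T^n$ with $\omega=\sum dI_i\wedge d\varphi_i$.
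\end{definition}

Suppose that global action coordinates exist and that $\omega$ is exact. By Duistermaat's theorem \cite{Duistermaat1980}, they extend to global action-angle coordinates if and only if $c=0$. Indeed, if $s$ is a section, then $s^*\omega$ is exact, and translating $s$ along the fibers by a suitable primitive makes it Lagrangian. The angles are measured from this Lagrangian section.

\section{Contact structures on torus bundles over the sphere}\label{app/contact}

A \textit{strong filling} of a contact manifold is a compact symplectic manifold bounded by it, such that near the boundary the symplectic form has a primitive that defines the contact structure and whose Liouville vector field points outwards.

Let $V$ be a closed $3$-manifold with a contact form $\alpha$. Let $\Phi=(\Phi_1,\Phi_2)$ map $V$ to the closed unit disk. Assume that all interior points are regular values and that $\Phi/|\Phi|$ defines an open book with the binding $\Phi^{-1}(0)$. The form $\alpha$ is \textit{adapted} to $\Phi$ if it is a contact form on the regular fibers of $\Phi$ and $d\alpha$ is symplectic on the pages, with the orientations induced by $\alpha$ and $\Phi$. Bourgeois \cite{Bourgeois} showed that in this case
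$$\beta=\alpha+\Phi_1\,dq_1-\Phi_2\,dq_2$$
is a contact form on $V\times\T^2$.

\begin{theorem}\textup{(Bowden-Gironella-Moreno, \cite{BGM})}\label{thm/BGM}
If $W$ is a strong filling of $(V\times\T^2,\ker\beta)$, then the inclusion of a page into $W$ is injective in rational homology.
\end{theorem}

The contact manifolds in the next lemma appear in Lerman's classification of toric contact manifolds \cite{Lerman}. Marinkovi\'c \cite{Marinkovic} recognized them as Bourgeois manifolds, so the lemma follows by combining \cite{Marinkovic} and \cite{BGM}. We include a direct verification.

\begin{lemma}\label{lem/nonfillable}
Let $\theta$ be a connection on a principal $\T^3$-bundle over the unit sphere $S^2\subset\R^3$ with Chern number $(m,0,0)$, $m\ne0$. Then the contact form $\langle x,\theta\rangle$, $x\in S^2$, has no strong filling.
\end{lemma}

\begin{proof}
For any connection $\theta$, the form $\langle x,\theta\rangle$ is contact. Indeed, it is the restriction to the sphere of the primitive $\langle I,\theta\rangle$ of a symplectic form over $\R^3\setminus\{0\}$, whose Liouville vector field projects to the radial one. Connections form a convex set. By Gray stability, it is therefore enough to consider one of them.

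The bundle is $V\times\T^2$, where $V\to S^2$ is a circle bundle with Chern number $m$. Write $x_1=h$ and $x_2+\mathrm ix_3=\sqrt{1-h^2}\,e^{\mathrm i\phi}$. Choose a connection $\vartheta$ on $V$ with $d\vartheta=\kappa\,dh\wedge d\phi$ for a constant $\kappa$. For $A>|\kappa|$, the form
$$\eta=A(x_2\,dx_3-x_3\,dx_2)=A(1-h^2)\,d\phi$$
is smooth on $S^2$. With a suitable choice of the coordinates $q_1,q_2$ on $\T^2$, we take the connection
$$\theta=(\vartheta,\,dq_1,\,-dq_2)+x\,\eta .$$
Then
$$\langle x,\theta\rangle=\alpha+x_2\,dq_1-x_3\,dq_2,\qquad \alpha=h\vartheta+\eta .$$

A direct computation gives
$$
\alpha\wedge d\alpha=\big(A(1+h^2)-\kappa h^2\big)\,d\phi\wedge dh\wedge\vartheta,\qquad d\phi\wedge d\alpha=d\phi\wedge dh\wedge\vartheta .
$$
So $\alpha$ is a contact form on $V$, and $d\alpha$ is a positive area form on the pages $\{\phi=\mathrm{const}\}$. On the regular fibers of $\Phi=(x_2,x_3)$ we have $\alpha=h\vartheta$ with $h\ne0$, and on the binding $\{h=\pm1\}$ this form gives the boundary orientation of the pages. Hence $\alpha$ is adapted to $\Phi$, and $\langle x,\theta\rangle$ is a Bourgeois form.

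A page is an annulus whose core is a fiber of $V\to S^2$. Since $m\neq0$, this fiber has finite order in $H_1(V,\Z)$. It therefore vanishes in the rational homology of any filling, which is impossible by Theorem~\ref{thm/BGM}.
\end{proof}

\end{document}
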